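\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Left-ordering free products by acting on sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, that the free product of any family of left-ordered groups has a left order extending the given ones. A single rule makes the free product act on a lexicographically ordered set of sequences, and one sequence has trivial stabilizer. The proof uses no rings, trees or actions on the real line, and no facts about free groups. We also recover the accompanying results of Dicks and \v{S}uni\'c on orders on trees.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left order} on a group is a total order such that $u<v$ implies $gu<gv$. The main purpose of the paper of Dicks and \v{S}uni\'c \cite{DS} is to give a simple proof, with an explicit positive cone, of the following form of Vinogradov's theorem.

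\begin{theorem}\label{main}
Let $(G_i)_{i\in I}$ be any family of left-ordered groups. Their free product $G$ has a left order that extends the order of every $G_i$.
\end{theorem}

\subsection*{Earlier proofs}
These are of four kinds.

\begin{enumerate}
\item \emph{Ordered rings.} Vinogradov \cite{V} and Johnson \cite{J} proved the two-sided version using ordered rings. Passman \cite[Theorem 13.2.7]{P} and Holland and Scrimger \cite{HS} made the one-sided version explicit. The simplest proof of this kind is Bergman's \cite{B}; see also \cite{R}. For two factors $A$ and $B$, it orders the group ring $R=\mathbb Z[A\times B]$, represents $A*B$ by $2\times2$ matrices over $R[t]$, proves faithfulness using the absence of zero divisors in $R$, and then orders the matrices.

\item \emph{The free kernel.} Burns and Hale \cite{BH} use the map from the free product to the direct product. The argument is quick to state, but it rests on two theorems: the kernel is free, and free groups are left-orderable. The second is itself a case of Theorem~\ref{main}.

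\item \emph{Trees.} Dicks and \v{S}uni\'c \cite{DS} prove that a signed count along geodesics orders the vertices of an oriented tree with local orders. They then put invariant local orders on a Bass--Serre tree of $G$.

\item \emph{Dynamics.} Muliarchyk \cite{M} and, most recently, Alonso and Rivas \cite{AR} use actions on the real line. In \cite{AR} one takes dynamical realizations of two countable factors, blows up an orbit of each, and builds a ping-pong configuration. Uncountable groups need a further argument.
\end{enumerate}

Methods (1) and (4) also treat two-sided orders. Like \cite{DS}, this note concerns left orders only.

\subsection*{What is new}
The contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It consists of one formula and three checks of a few lines each. Its only tools are lexicographic orders and the universal property of the free product. Even the uniqueness of normal forms is not assumed. It treats any number of factors, of any cardinality, at once, and it gives an explicit positive cone. Free groups are the case $G_i=\mathbb Z$, so their left-orderability is a consequence rather than an ingredient.

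The underlying devices have precedents. Ordering a group through a free orbit in an ordered set is standard. Our third check is a ping-pong argument, with the position of the last nontrivial entry playing the role of the degree in \cite{B}. Faithful actions of free products on words, in which the change to a letter depends on the earlier letters, are known in the theory of automaton groups \cite{GGO,FO}. To my knowledge, the proof of orderability below has not appeared before.

The remaining sections recover the other general results of \cite{DS}, and are not needed for Theorem~\ref{main}. Section~\ref{complements} obtains invariant orders on trees from the same action. Section~\ref{trees} shortens the proof that the particular count used in \cite{DS} defines an order.

\section{Proof of Theorem~\ref{main}}\label{proof}

Totally order $I$, and let $H=\bigoplus_{i\in I}G_i$ be the restricted direct product. Order $H$ lexicographically, comparing two elements at the least index where they differ. This is a left order, and it extends the orders of the subgroups $G_i$.

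Let $X$ be the set of sequences $x=(x_1,x_2,\dots)$ of elements of $H$, also ordered lexicographically. For $g\in G_i$, define $g\cdot x\in X$ by
\begin{equation}\label{rule}
(g\cdot x)_n=
\begin{cases}
g\,x_n & \text{if $n=1$ or $x_{n-1}\notin G_i$,}\\
x_n & \text{otherwise.}
\end{cases}
\end{equation}
Thus the rule selects certain positions, and multiplies the entries there by $g$.

\medskip\noindent
\textbf{Step 1: this is an action of $G_i$.}
Multiplying an entry by $g\in G_i$ does not change whether it lies in $G_i$. So the rule selects the same positions in $g\cdot x$ as in $x$. Hence $h\cdot(g\cdot x)=(hg)\cdot x$ for $g,h\in G_i$. Clearly $1\cdot x=x$.

\medskip\noindent
\textbf{Step 2: it preserves the order.}
Let $x<y$, with first difference at position $n$. Among positions $1,\dots,n$, the rule selects the same ones in $x$ as in $y$. So $g\cdot x$ and $g\cdot y$ agree before position $n$, and their $n$th entries are either $x_n<y_n$ or $gx_n<gy_n$. Thus $g\cdot x<g\cdot y$.

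\medskip
By the universal property, these actions extend to an order-preserving action of $G$ on $X$.

\medskip\noindent
\textbf{Step 3: the sequence $\mathbf 1=(1,1,\dots)$ has trivial stabilizer.}
Write $w\in G\setminus\{1\}$ as $g_n\cdots g_1$, where each $g_k$ is a nontrivial element of a factor and consecutive terms come from different factors. We claim that
\begin{equation}\label{front}
(g_k\cdots g_1)\cdot\mathbf 1=(\underbrace{*,\dots,*}_{k-1},\,g_k,\,1,\,1,\dots)
\qquad(1\le k\le n),
\end{equation}
where the stars are unspecified entries. For $k=1$ this is immediate from \eqref{rule}. Suppose it holds for some $k<n$, and let $g_{k+1}\in G_i$. Since $g_k\notin G_i$ and $1\in G_i$, the element $g_{k+1}$ multiplies entry $k+1$ and no later entry. This proves \eqref{front} by induction. In particular $w\cdot\mathbf 1\ne\mathbf 1$.

\medskip
So $w\mapsto w\cdot\mathbf 1$ is injective, and
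\[
u<v\iff u\cdot\mathbf 1<v\cdot\mathbf 1
\]
defines a left order on $G$. It extends the given orders because $g\cdot\mathbf 1=(g,1,1,\dots)$ for $g\in G_i$. \qed

\section{Complements}\label{complements}

\subsection*{The positive cone}
An element $w\ne1$ is positive exactly when the first nontrivial entry of $w\cdot\mathbf 1$ is positive in $H$. By \eqref{front}, a word with $n$ syllables involves only the first $n$ entries.

For example, take nontrivial $a\in G_1$ and $b\in G_2$. Omitting trailing $1$'s, we have
\[
\mathbf 1\xrightarrow{\,a\,}(a)
\xrightarrow{\,b\,}(ab,\ b)
\xrightarrow{a^{-1}}(b,\ a^{-1}b,\ a^{-1})
\xrightarrow{b^{-1}}(1,\ a^{-1}b,\ a^{-1}b^{-1},\ b^{-1}).
\]
So the commutator $b^{-1}a^{-1}ba\in G$ has the same sign as $a^{-1}b\in H$.

\subsection*{Graphs of groups}
Consider a graph of groups with trivial edge groups and left-orderable vertex groups. By its defining presentation, its fundamental group is the free product of the vertex groups and one copy of $\mathbb Z$ for each edge outside a spanning tree. It is therefore left-orderable by Theorem~\ref{main}.

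\subsection*{Invariant orders on trees}
Dicks and \v{S}uni\'c also order the tree on which such a group acts. Our construction does this too.

\begin{theorem}[\cite{DS}]\label{equivariant}
Let a group $G$ act on an oriented tree $(V,E)$, preserving the orientation, with trivial edge stabilizers and left-orderable vertex stabilizers. Then $V\sqcup E$ has a $G$-invariant total order.
\end{theorem}

\begin{proof}
We first show, in the setting of Section~\ref{proof}, that each coset space $G/G_j$ has an invariant total order. Change \eqref{rule} for the single factor $G_j$, so that this factor never multiplies the first entry. Steps 1 and 2 are unaffected, and $G_j$ now fixes $\mathbf 1$. Any $w\notin G_j$ can be written as $g_n\cdots g_1h$, where $h\in G_j$, $n\ge1$, $g_1\notin G_j$, and the $g_k$ are as in Step 3. The proof of \eqref{front} applies unchanged, so $w\cdot\mathbf 1\ne\mathbf 1$. Thus the orbit of $\mathbf 1$ is a copy of $G/G_j$ in the ordered set $X$.

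Now let $G$ be as in the theorem. For trivial edge stabilizers, the Bass--Serre structure theorem \cite[\S I.5.4]{S} says that $G$ is the free product of a free group and the stabilizers $G_v$, where $v$ runs over suitable representatives of the vertex orbits. View the free group as a free product of copies of $\mathbb Z$. Each vertex orbit $G/G_v$ has an invariant order by the previous paragraph. Each edge orbit is a copy of $G$, and has one by Theorem~\ref{main}. Totally order the set of orbits and place them one after another.
\end{proof}

\section{The rise-index order}\label{trees}

Finally we treat the specific order of \cite{DS}. Let $(V,E)$ be an oriented tree, with a total order $\prec_v$ on the set $E_v$ of edges at each vertex $v$. Assign scores along the geodesic from $x$ to $y$ as follows.
\begin{itemize}
\item An edge scores $+1$ if it is traversed along its orientation, and $-1$ otherwise.
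\item An interior vertex $v$, entered by $e$ and left by $f$, scores $+1$ if $e\prec_v f$, and $-1$ otherwise.
\end{itemize}
The \emph{rise index} $r(x,y)$ is the sum of the scores.

\begin{theorem}[\cite{DS}]\label{rise}
The relation $x\le y\iff r(x,y)\ge0$ is a total order on $V$.
\end{theorem}

The key observation, that only the centre of a triangle contributes to its total score, is due to Dicks and \v{S}uni\'c. Applying it directly to a $3$-cycle removes both their auxiliary order criterion and their division into cases.

\begin{proof}
Reversing a geodesic negates every score, so $r(y,x)=-r(x,y)$. If $x\ne y$, the number of scores is odd, so $r(x,y)\ne0$. It remains to exclude a cycle $x<y<z<x$.

Given such a cycle, let $m$ be the vertex common to the three geodesics joining $x,y,z$. For distinct $p,q\in\{x,y,z\}$, cutting the geodesic from $p$ to $q$ at $m$ gives
\[
r(p,q)=r(m,q)-r(m,p)+t(p,q),
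\]
where $t(p,q)$ is the score of $m$, or $0$ if $m$ is an endpoint. Summing around the cycle,
\[
3\le r(x,y)+r(y,z)+r(z,x)=t(x,y)+t(y,z)+t(z,x).
\]
So $m$ is interior to all three geodesics and scores $+1$ on each. The edges $e_x,e_y,e_z$ leading from $m$ towards $x,y,z$ then satisfy $e_x\prec_m e_y\prec_m e_z\prec_m e_x$, which is impossible.
\end{proof}

This order is invariant under every automorphism that preserves the orientation and the local orders. As in \cite{DS}, this yields their counting formula for a positive cone, as follows.

The standard Bass--Serre tree of the free product $G$ has vertex set $G\sqcup\bigsqcup_i G/G_i$, and an edge $(g,i)$ from $g$ to $gG_i$ for each $g\in G$ and $i\in I$. Order the edges at $g$ by their indices. At $gG_i$, put $(g,i)\prec(gs,i)$ when $s\in G_i$ is positive. These data are $G$-invariant.

Let $w=s_1\cdots s_n$ be reduced, with $s_k\in G_{i_k}$. The geodesic from $1$ to $w$ has vertices $1,\ G_{i_1},\ s_1,\ s_1G_{i_2},\ s_1s_2,\dots,w$. Its edge scores cancel in pairs, and its vertex scores give
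\[
r(1,w)=\#\{k:s_k>1\}-\#\{k:s_k<1\}+\#\{k:i_k<i_{k+1}\}-\#\{k:i_k>i_{k+1}\}.
\]
By Theorem~\ref{rise}, the elements $w$ with $r(1,w)>0$ form the positive cone of a left order on $G$.

When at least two factors are nontrivial, this order differs from that of Section~\ref{proof}. Take positive $a\in G_i$ and $b\in G_j$ with $i<j$. Then $r(1,a^{-1}b)=1$ and $r(1,ba^{-1})=-1$. In the order of Section~\ref{proof} these two elements have the same sign, because the first entry of $w\cdot\mathbf 1$ is the image of $w$ in $H$.

\end{document}
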